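\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{Rm}[Th]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Galois descent for $K_1$ via free groups]{Galois descent for $K_1$ of $p$-adic group rings via free groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

For a unital ring $A$, the group $K_1(A)$ is the abelianization of $GL(A)=\varinjlim GL_r(A)$. If $G$ is a finite group and $S$ is a subring of $\Cp$, the irreducible representations $\rho$ of $G$ give a homomorphism
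\[
\Det: K_1(S[G])\longrightarrow K_1(\Cp[G])=\prod_\rho \Cp^\times ,
\]
whose kernel is called $SK_1(S[G])$.

Put $\breve W=W(\Fb)$ and let $\varphi$ be its Frobenius. In their work on $\varepsilon$-isomorphisms, Fukaya and Kato \cite[Rem.\ 3.4.6]{FK} expected $K_1(\Zp[G])$ to be the group of $\varphi$-invariants of $K_1(\breve W[G])$. Izychev and Venjakob \cite{IV} showed that one has instead an exact sequence
\begin{equation}\label{eq:intro}\tag{$*$}
1\to SK_1(\Zp[G])\to K_1(\Zp[G])\to K_1(\breve W[G])^{\varphi=id}\to 1 .
\end{equation}
Their main theorem describes, more generally, the kernel and cokernel of
\[
i_*:K_1(S^\Delta[G])\longrightarrow K_1(S[G])^\Delta
\]
for tamely ramified rings of integers $S$ and Galois groups $\Delta$ containing the inertia group. We give a short proof of the whole of this result, see Theorem \ref{th:main}.

The known proof combines two substantial theories. One is Taylor's fixed point theorem for the image of $\Det$ (\cite{T}, extended in \cite{CPT1} and \cite{IV}). It needs the kernel and image of the group logarithm of a $p$-group, then a study of twisted group rings for $\mathbb{Q}$-$p$-elementary groups, and another argument for $\mathbb{Q}$-$l$-elementary groups. The other is Oliver's computation of $SK_1$ by group homology (\cite[Ch.\ 7, 8, 12]{O}, extended in \cite{IV} and \cite{CPT2}), with its invariance under totally ramified extensions. Both theories treat $p$-groups by an induction over central subgroups of order $p$, which depends on whether the subgroup is generated by a commutator.

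We assume neither theory, and we need none of the steps just listed. They are replaced by two observations. First, for a \emph{free} group the logarithm is bijective on each graded piece of degree at least two, so its kernel and image can be read off in degree one. A presentation of a $p$-group $G$ then yields $SK_1$ directly, for all $p$ including $2$. Secondly, the vanishing of $SK_1(\breve W[G])$ \emph{implies} the fixed point theorem, for all finite groups at once, by Lang's theorem.

The logarithm is due to Oliver and Taylor, and our proof of its integrality follows \cite[Thm.\ 6.2]{O}. In rank one, Theorem \ref{th:free} is essentially an exact sequence of Coleman \cite{Co}. Lemma \ref{le:wall} goes back to Wall \cite{Wa}, and its first part is proved as in \cite[Thm.\ 2.4]{CPT2}. The statements of Theorems \ref{th:sk} and \ref{th:det} are contained in the works cited above; only the proofs are new. The commutator subgroup of the algebraic group $\Fb[G]^\times$ was related to $SK_1$ in \cite{GJJ}, where Oliver's theorem serves as an input. The results we quote are textbook ones, stated where they are used: the description of $K_1$ of local and semilocal rings, the surjectivity of the decomposition map, the induction theory of Witt, Berman and Swan, and Lang's theorem.

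The first section computes the logarithm of a free group. The second treats unramified coefficients, beginning with the $SK_1$-part and deducing the $\Det$-part from it. In the third we remove tame ramification by a transfer argument and obtain the main theorem.

\section{The case of free groups.}

Let $W=W(\kappa)$ be the ring of Witt vectors of a subfield $\kappa\subseteq\Fb$. The Frobenius $\varphi$ always acts on coefficients. We write $[a,b]=ab-ba$ and $(u,v)=uvu^{-1}v^{-1}$.

Let $F$ be the free group on $x_1,\dots,x_d$, and let $I_F$ be the augmentation ideal of $W[F]$. With $X_i=x_i-1$ we have the Magnus algebra of noncommutative power series
\[
\Lambda=\varprojlim W[F]/I_F^m=W\langle\langle X_1,\dots,X_d\rangle\rangle ,
\]
with the topology of coefficientwise convergence. Let $I$ be the ideal of series without constant term, and put $U=1+I$. Let $H_m$ be the free $W$-module on the words of length $m$ in the $X_i$, taken up to rotation, and put $H=\prod_{m\geq0}H_m$. The natural map $\Lambda\to H$, $a\mapsto\bar a$, has kernel $\sum_i[X_i,\Lambda]=[\Lambda,\Lambda]$.

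Define $\Phi$ on $W[F]$ by $\Phi(\sum a_gg)=\sum\varphi(a_g)g^p$. It is composed of $\varphi$, the diagonal ring homomorphism $W[F]\to W[F]^{\otimes p}$ and multiplication, so $\Phi(I_F^m)\subseteq I_F^m$. As $g\mapsto g^p$ respects conjugacy, $\Phi$ induces a continuous operator on $H$ which does not lower degrees. We set
\[
\Gamma:U\longrightarrow\prod_{m}H_m[\tfrac1p],\qquad \Gamma(u)=\Big(1-\frac{\Phi}{p}\Big)\ov{\log u}.
\]
This map is continuous, and it is natural in $\kappa$ and for homomorphisms of free groups. It vanishes on $F$, because $\Phi(\log g)=\log g^p=p\log g$. This section is devoted to the following result.

\begin{Th}\label{th:free}
The map $\Gamma$ is a homomorphism with image
\[
\Gamma(U)=\{h\in H:\ h_0=0,\ h_1\in(1-\varphi)H_1\}.
\]
Its kernel is the closure of $F\cdot(U,U)$.
\end{Th}

We prepare the proof with two lemmas.

\begin{Le}\label{le:int}
The maps $u\mapsto\ov{\log u}$ and $\Gamma$ are homomorphisms, and $\Gamma(U)\subseteq H$.
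\end{Le}

\begin{proof}
Let $\partial$ be the derivation which is multiplication by $m$ in degree $m$. From $\partial\,\ov{y^j}=j\,\ov{y^{j-1}\partial y}$ we get $\partial\,\ov{\log u}=\ov{u^{-1}\partial u}$. The right side turns products into sums, and $\partial$ is injective in positive degrees. This proves the first claim.

For $y\in I$ we have
\[
-\Gamma(1-y)=\sum_{p\nmid j}\frac{\ov{y^j}}{j}+\sum_{j\geq1}\frac{\ov{y^{pj}}-\Phi\ov{y^j}}{pj},
\]
so it suffices to show $\ov{y^{pj}}\equiv\Phi\ov{y^j}\pmod{pjH}$ for all $y\in\Lambda$. By continuity we may take $y$ to be a finite sum $\sum t_ig_i$, with Teichm\"uller representatives $t_i$ and not necessarily distinct $g_i\in F$. Expand $\ov{y^{pj}}$ as a sum over sequences of $pj$ indices. The terms are constant on the orbits of the rotation group $\mathbb{Z}/pj$. The sequences fixed by its subgroup of order $p$ contribute exactly $\Phi\ov{y^j}$, since $\varphi(t_i)=t_i^p$. Any other sequence has a stabilizer of order prime to $p$, so the length of its orbit lies in $pj\Zp$.
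\end{proof}

Let $\theta$ be the operator induced by $\Phi/p$ on the graded piece $H_m[\frac1p]$, $m\geq1$. Then
\begin{equation}\label{eq:lead}
\Gamma(1+y)=(1-\theta)\bar y_m+(\text{terms of degree}>m)\qquad\text{for }y\in I^m .
\end{equation}
In particular $\theta H_m\subseteq H_m$, by Lemma \ref{le:int}. On $H_1$ we have $\theta=\varphi$.

\begin{Le}\label{le:theta}
For $m\geq2$ the operator $1-\theta$ is bijective on $H_m$.
\end{Le}

\begin{proof}
For $g\in F$, the binomial series shows that $(\Phi/p)^k(g-1)=(g^{p^k}-1)/p^k$ tends coefficientwise to $\log g$ as $k\to\infty$. Since $(g-1)(g'-1)=(gg'-1)-(g-1)-(g'-1)$, Lemma \ref{le:int} gives
\[
(\Phi/p)^k\,\ov{(g-1)(g'-1)}\longrightarrow\ov{\log gg'}-\ov{\log g}-\ov{\log g'}=0 .
\]
These products span $I_F^2$ over $W$, and the image of $I_F^2$ contains $H_m$. Hence $\theta^kh\to0$ for all $h\in H_m$, and $\sum_k\theta^k$ is inverse to $1-\theta$.
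\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
By \eqref{eq:lead} with $m=1$, the image lies in the stated set. Given $h$ in this set, \eqref{eq:lead} and Lemma \ref{le:theta} let us choose successively $y_m\in I^m$ such that $\Gamma((1+y_1)\cdots(1+y_m))$ agrees with $h$ up to degree $m$. Then $h=\Gamma(\prod_m(1+y_m))$.

The kernel is closed and contains $F\cdot(U,U)$. Conversely let $\Gamma(u)=0$. By \eqref{eq:lead}, the linear term $\sum a_iX_i$ of $u$ has $a_i\in\Zp$. After dividing by $\prod x_i^{a_i}$, which lies in the closure of $F$, we have $u=1+y$ with $y\in I^m$ and $m\geq2$. Now $\bar y_m=0$ by Lemma \ref{le:theta}. So there are $z_i\in I^{m-1}$ with
\[
u\equiv1+\sum_i[X_i,z_i]\equiv\prod_i(x_i,1+z_i)\pmod{I^{m+1}} .
\]
We divide by this product and repeat the argument with $m+1$.
\end{proof}

\section{The case of unramified coefficients.}

Let $G$ be a finite group, $\mathcal{C}_G$ its set of conjugacy classes, and take all $\rho$ with integral matrix entries. By $S$ or $S_0$ we denote the ring of integers of a subfield of $\Cp$ which is algebraic over $\Qp$ or finite over some $W(\kappa)[\frac1p]$. In the second case we call the ring \emph{complete}. Both $K_1$ and $SK_1$ commute with directed unions of such rings. Since $S[G]$ is semilocal, $S[G]^\times\to K_1(S[G])$ is onto \cite[Thm.\ 40.31]{CR}. Galois automorphisms of $S$ extend to $\Cp$, so they preserve $SK_1(S[G])$ and act on $\Det(S[G]^\times)$.

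We begin with two standard lemmas, in which ramification is allowed.

\begin{Le}\label{le:wall}
Put $A=S[G]$.

\textup{(i)} Let $S$ be complete. Every $u\in1+p^2A$ with $\Det(u)=1$ lies in $(A^\times,A^\times)$, and the kernel of $A^\times\to K_1(A)$ is closed.

\textup{(ii)} $SK_1(A)$ is a $p$-primary torsion group. It is finite if $S$ is finite over $\Zp$.
\end{Le}

\begin{proof}
(i) Suppose that $u=w\prod_{g\in G}(g,v_g)$ with $v_g\in1+p^2A$ and $w=1+p^ma$, $m\geq2$. At the start we take $v_g=1$. We have $\mathrm{tr}\,\rho(\log w)=\log\det\rho(w)=0$ for all $\rho$, so $p^{-m}\log w$ vanishes in $A/[A,A]=S[\mathcal{C}_G]$. This element is congruent to $a$ modulo $p$. Hence $a\equiv\sum_g(ga_gg^{-1}-a_g)\pmod p$ for some $a_g\in A$. Replacing $v_g$ by $v_g+p^ma_g$ raises $m$ by one, and in the limit $u=\prod_g(g,v_g)$. Thus the kernel of $A^\times\to K_1(A)$ is an open, hence closed, subgroup of the closed group $\{u\in A^\times:\Det(u)=1\}$.

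(ii) We may assume $S$ complete. Let $x\in SK_1(A)$ and let $J$ be the radical of $A$. In the Grothendieck group, each simple $\Fb[G]$-module is an integral combination of reductions of the $\rho$ \cite[Thm.\ 33]{Se}. So $x$ has determinant $1$ on it. As $A/J$ is a product of matrix rings over subfields of $\Fb$, the image of $x$ in $K_1(A/J)$ is trivial. Lifting elementary matrices, we represent $x$ by a matrix congruent to $1$ modulo $J$, and after row reduction by some $u\in1+J$. The group $(1+J)/(1+p^2A)$ has $p$-power exponent, and it is finite if $S$ is finite over $\Zp$. Both claims now follow from (i).
\end{proof}

\begin{Le}\label{le:trf}
Let $S_0\subseteq S$ be discrete valuation rings whose fraction fields form a Galois extension with group $\Sigma$ of finite order $e$. There is a homomorphism $\trf:K_1(S[G])\to K_1(S_0[G])$ with
\[
\trf(i_*y)=y^e,\qquad i_*\trf(x)=\prod_{\tau\in\Sigma}\tau(x).
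\]
If $p\nmid e$, then $i_*:SK_1(S_0[G])\cong SK_1(S[G])^\Sigma$.
\end{Le}

\begin{proof}
Let $\trf$ be induced by the regular representation $S\to M_e(S_0)$. The first formula is clear. Over the fraction field of $S$ this representation is the sum of the characters $\tau\in\Sigma$. Intersecting an invariant flag with $S^e$, we see that it is conjugate under $GL_e(S)$ to a triangular representation with diagonal $(\tau)_\tau$. This gives the second formula, which shows that $\trf$ preserves $SK_1$. The last claim follows, since $x\mapsto x^e$ is bijective on $p$-primary groups.
\end{proof}

\subsection{The $SK_1$-part.}

A field $\kappa\subseteq\Fb$ is \emph{$p$-closed} if it has no extension of degree $p$, that is, if $p^\infty$ divides $[\kappa:\mathbb{F}_p]$. Then $1-\varphi$ is onto on $\kappa$ by Artin--Schreier theory, and so on $W(\kappa)$ by completeness.

\begin{Th}\label{th:sk}
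\textup{(i)} Let $S$ be the ring of integers of an unramified algebraic extension of $\Qp$ with $p$-closed residue field, or its completion. Then $SK_1(S[G])=1$.

\textup{(ii)} Let $G$ be a $p$-group. For finite $\kappa$ there are isomorphisms $SK_1(W(\kappa)[G])\cong SK_1(\Zp[G])$ under which the Galois action is trivial and an inclusion $\kappa\subseteq\kappa'$ induces $x\mapsto x^{[\kappa':\kappa]}$.
\end{Th}

\subsubsection{Step 1. Groups of $p$-power order.}

Write the $p$-group $G$ as $F/N$ with $F$ free of finite rank, and keep the notation of Section 1. Having finite index, $N$ is generated as a group by finitely many elements $r_1,\dots,r_s$. The augmentation ideal $I_G$ of $W[G]$ satisfies $I_G^c\subseteq pW[G]$ for some $c$. So $W[F]\to W[G]$ extends to a continuous surjection $\pi:\Lambda\to W[G]$. Its kernel $\fa\subseteq I$ is
\begin{equation}\label{eq:a}
\fa=\sum_j\Lambda(r_j-1).
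\end{equation}
Indeed, the right side $\fb$ contains the kernel of $W[F]\to W[G]$. Hence $W[F]\subseteq V+\fb$, where $V$ is the $W$-span of a transversal of $N$, and all words of length $c$ lie in $p\Lambda+\fb$. So $\Lambda=V+\fb+p\Lambda$. Since $V\oplus\Lambda^s$ and $\Lambda$ are $p$-adically complete, $\Lambda=V+\fb$. As $\pi$ is injective on $V$, we get $\fa=\fb$.

\begin{Le}\label{le:key}
We have $\Gamma(1+\fa)=\ov{I\fa}+(1-\varphi)\bar\fa$.
\end{Le}

\begin{proof}
Adjoin free generators $t_j=1+T_j$ ($1\leq j\leq s$) to $F$, and mark the resulting objects with a prime. Define retractions $\alpha,\beta:F'\to F$ by $\alpha(t_j)=r_j$ and $\beta(t_j)=1$. The kernel $\ft$ of $\beta:\Lambda'\to\Lambda$ consists of the series all of whose words contain some $T_j$, and $\bar\ft$ is the kernel of $\beta:H'\to H$. From $\pi\alpha=\pi\beta$ and \eqref{eq:a} we get $\alpha(\ft)=\fa$, so that
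\[
\Gamma(1+\fa)=\alpha\big(\Gamma(1+\ft)\big).
\]
If $u\in U'$ and $\Gamma(u)\in\bar\ft$, then $\Gamma(\beta u)=0$, and $u\,\beta(u)^{-1}\in1+\ft$ has the same image under $\Gamma$ as $u$. Hence $\Gamma(1+\ft)=\bar\ft\cap\Gamma(U')$.

Rotating words, we see that $\bar\ft$ consists of the sums $\sum_j\ov{b_jT_j}$ with $b_j\in\Lambda'$. By Theorem \ref{th:free}, such a sum lies in $\Gamma(U')$ exactly when the constant terms of the $b_j$ lie in $(1-\varphi)W$. Applying $\alpha$ gives
\[
\Gamma(1+\fa)=\Big\{\sum_j\ov{b_j(r_j-1)}:\ b_j\in I+(1-\varphi)\Lambda\Big\},
\]
which is the claim, by \eqref{eq:a}.
\end{proof}

For a local ring, $K_1$ is the abelianized unit group \cite[Cor.\ 2.2.6]{Ro}. Thus $K_1(W[G])=W^\times\times(1+I_G)^{ab}$. Put
\[
\Wh(W[G])=K_1(W[G])/(W^\times\times G^{ab}).
\]
The map $U\to\Wh(W[G])$ is onto with kernel $(1+\fa)\cdot F\cdot(U,U)$. This kernel is the preimage under $\pi$ of finitely many cosets of $\ker(W[G]^\times\to K_1(W[G]))$. It is therefore closed by Lemma \ref{le:wall}(i), and equals $(1+\fa)\ker\Gamma$ by Theorem \ref{th:free}. We obtain a homomorphism, natural in $\kappa$,
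\[
\gamma:\ \Wh(W[G])\cong\Gamma(U)/\Gamma(1+\fa)\longrightarrow H/\bar\fa=W[\mathcal{C}_G].
\]
Write $M_\varphi=M/(1-\varphi)M$. By Lemma \ref{le:key} and Theorem \ref{th:free},
\begin{equation}\label{eq:hopf}
\ker\gamma\cong\frac{\Gamma(U)\cap\bar\fa}{\Gamma(1+\fa)}=\ker\Big((\bar\fa/\ov{I\fa})_\varphi\longrightarrow(H_1)_\varphi\Big).
\end{equation}
In particular $\gamma$ is injective if $\kappa$ is $p$-closed.

We claim that $SK_1(W[G])$ maps isomorphically onto $\ker\gamma$. It embeds in $\Wh(W[G])$, because the characters of degree one detect $W^\times\times G^{ab}$. It lands in $\ker\gamma$, because it is torsion and $W[\mathcal{C}_G]$ is torsion free. Conversely, let $u\in1+I_G$ represent an element of $\ker\gamma$. As $\gamma$ is injective over $\breve W$, the class of $u$ in $K_1(\breve W[G])$ is that of some $g\in G$. So $\Det(ug^{-1})=1$, and the claim is proved. This gives (i) for $p$-groups and $S=W(\kappa)$.

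Now let $\kappa$ be finite. Then the map $\bar\fa/\ov{I\fa}\to H_1$ arises from the corresponding map for $\Zp$ by applying $W\otimes_{\Zp}-$. By the normal basis theorem, the trace identifies $W_\varphi$ with $\Zp$. Hence \eqref{eq:hopf} becomes a natural isomorphism
\[
SK_1(W[G])\cong W_\varphi\otimes_{\Zp}SK_1(\Zp[G]).
\]
On $W_\varphi\cong\Zp$ the Galois action is trivial, and $\kappa\subseteq\kappa'$ induces multiplication by $[\kappa':\kappa]$. This proves (ii). Since $SK_1(\Zp[G])$ is a finite $p$-group, the direct limit over the finite subfields of a $p$-closed field vanishes. This completes (i) for $p$-groups.

\subsubsection{Step 2. Arbitrary finite groups.}

Let $S$ be as in (i), with fraction field $L$, and let $l$ be the prime-to-$p$ part of $|G|$. The degree of $L(\mu_l)/L$ is prime to $p$, so by Lemma \ref{le:trf} we may assume $\mu_l\subseteq S$. The Witt--Berman theorem \cite[\S12.6, Thm.\ 28]{Se} then gives
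\[
l\cdot1_G=\sum_E\mathrm{Ind}_E^G\,\chi_E ,\qquad\chi_E\in G_0(L[E]),
\]
where each $E$ is a direct product $Z\times P$ of a cyclic group of order dividing $l$ and a $p$-group. Here $S[E]$ is a product of copies of $S[P]$, so $SK_1(S[E])=1$ by Step 1.

As $S$ is a discrete valuation ring, $G_0(L[E])$ is also the Grothendieck ring of $S[E]$-lattices, and likewise for $G$ (Swan, \cite[Thm.\ 39.10]{CR}). These rings act on $K_1$ by tensor product, and Frobenius reciprocity holds \cite{Lam}. Restriction commutes with extension of scalars, so it preserves $SK_1$. For $x\in SK_1(S[G])$ we conclude that
\[
x^l=\prod_E\mathrm{Ind}_E^G(\chi_E\cdot\mathrm{Res}^G_E\,x)=1 .
\]
Thus $x=1$ by Lemma \ref{le:wall}(ii), and Theorem \ref{th:sk} is proved.\qed

\subsection{The $\Det$-part.}

Let $R=W(\mathbb{F}_q)$ with $q=p^f$, and put $\sigma=\varphi^f$.

\begin{Th}\label{th:det}
For every finite group $G$ we have
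\[
\Det(\breve W[G]^\times)^{\sigma=id}=\Det(R[G]^\times).
\]
\end{Th}

\begin{proof}
Let $u\in\breve W[G]^\times$ have $\sigma$-invariant determinant. By Theorem \ref{th:sk}(i), the element $u^{-1}\sigma(u)$ is trivial in $K_1$. So it is a product of commutators in $GL_r(\breve W[G])$ for some $r$.

Fix $m\geq1$. In Witt coordinates, $M_r((\breve W/p^m)[G])$ is an affine space over $\Fb$, its multiplication is given by polynomials over $\mathbb{F}_p$, and $\sigma$ raises all coordinates to the $q$-th power. Invertibility is detected by a determinant modulo $p$, so the units form an open subset. They are therefore a connected linear algebraic group $\mathbf{G}$ defined over $\mathbb{F}_p$. Its commutator subgroup $(\mathbf{G},\mathbf{G})$ is closed, connected and defined over $\mathbb{F}_p$ \cite[I.2.3]{Bo}. Lang's theorem \cite{Lang} says that $v\mapsto v^{-1}\sigma(v)$ is surjective on any connected algebraic group defined over $\mathbb{F}_q$. So there is $v\in(\mathbf{G},\mathbf{G})$ with
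\[
v^{-1}\sigma(v)=u^{-1}\sigma(u)\quad\text{in }\mathbf{G}.
\]
Then $uv^{-1}$ is fixed by $\sigma$, and lifts to some $y_m\in GL_r(R[G])$. Since $v$ lifts to a product of commutators, $\Det(y_m)\equiv\Det(u)\pmod{p^m}$. By compactness the $y_m$ have a limit point $y\in GL_r(R[G])$, and $\Det(y)=\Det(u)$. The other inclusion is clear.
\end{proof}

\section{The case of tamely ramified coefficients.}

Let $L$ be a tamely ramified Galois extension of $\Qp$, possibly infinite, with residue field $\kappa$ and inertia group $\Sigma$. Let $\Delta\supseteq\Sigma$ be an open subgroup of $Gal(L/\Qp)$. Let $S$ be $\mathcal{O}_L$ or, if $\Sigma$ is finite, possibly its completion. Then $R=S^\Delta$ is of the form $W(\mathbb{F}_q)$. As before, $G$ is any finite group.

\begin{Prop}\label{prop:tame}
We have $\Det(S[G]^\times)^\Delta=\Det(R[G]^\times)$.
\end{Prop}

\begin{proof}
Let $u\in S[G]^\times$ have $\Delta$-invariant determinant. If $S=\mathcal{O}_L$, we may replace $L$ by a finite Galois subextension containing $R$ and the coefficients of $u$. So we may assume that $S$ is complete. It is totally ramified over $S^\Sigma=W(\kappa)$, of degree $e$ prime to $p$. Let $\mathfrak{m}$ be its maximal ideal.

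Choose $u_0\in W(\kappa)[G]^\times$ congruent to $u$ modulo $\mathfrak{m}$. By the binomial series, $u=u_0v^e$ with $v\in1+\mathfrak{m}S[G]$. For $\tau\in\Sigma$, the tuples $\Det(\tau v)$ and $\Det(v)$ consist of principal units and have the same $e$-th power, so they are equal. Lemma \ref{le:trf} now gives
\[
\Det(u)=\Det(u_0)\,\Det(\trf\,v)\in\Det(W(\kappa)[G]^\times).
\]
This element is $\sigma$-invariant, and Theorem \ref{th:det} applies.
\end{proof}

Following \cite{IV}, we say that $S$ is of \emph{type 1} if $S=\mathcal{O}_L$. It is of \emph{type 2} if it is the completion, $\Sigma$ is finite and $\kappa$ is $p$-closed. Let $K$ and $C$ be the kernel and cokernel of
\[
i_*:SK_1(R[G])\longrightarrow SK_1(S[G])^\Delta .
\]
We arrive at the main theorem of \cite{IV}, which closes Section 2 of that paper.

\begin{Th}\label{th:main}
Let $S$ be of type 1 or 2, and write $p^n$, $0\leq n\leq\infty$, for the $p$-part of $[L:L^\Delta]$. Then $K$ and $C$ are finite $p$-groups, and the following hold.
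\begin{enumerate}
\item There is an exact sequence
\[
1\to K\to K_1(R[G])\xrightarrow{\ i_*\ }K_1(S[G])^\Delta\to C\to1 ,
\]
and $i_*$ induces $K_1(R[G])_{\mathbb{Q}}\cong K_1(S[G])_{\mathbb{Q}}^\Delta$.
\item For type 1 with $n=0$, both $K$ and $C$ are trivial.
\item For type 2, and for type 1 with $n=\infty$, we have $K=SK_1(R[G])$ and $C=1$.
\item For type 1 with $0<n<\infty$ and $G$ a $p$-group,
\[
K\cong SK_1(R[G])[p^n],\qquad C\cong SK_1(R[G])/p^n .
\]
\end{enumerate}
\end{Th}

\begin{proof}
Let $\Delta'\subseteq\Delta$ be a closed subgroup of order prime to $p$, assumed finite for type 2. Then
\begin{equation}\label{eq:prime}
i_*:SK_1(S^{\Delta'}[G])\cong SK_1(S[G])^{\Delta'} .
\end{equation}
For type 2 this is Lemma \ref{le:trf}. For type 1, apply that lemma to the finite Galois subextensions of $L$ and pass to the direct limit. The limit commutes with invariants, because $\Delta'$ acts on each term through a finite quotient.

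In the situation of (3), $\kappa$ is $p$-closed. So \eqref{eq:prime} with $\Delta'=\Sigma$ and Theorem \ref{th:sk}(i) give $SK_1(S[G])^\Sigma=1$, which proves (3).

Now let $S$ be of type 1 with $n<\infty$. As $\Delta/\Sigma$ is procyclic, $\Delta$ has an open normal subgroup $\Delta'\supseteq\Sigma$ of index $p^n$, and its order is prime to $p$. The ring $R'=S^{\Delta'}$ is unramified of degree $p^n$ over $R$. By \eqref{eq:prime}, $K$ and $C$ are the kernel and cokernel of
\[
SK_1(R[G])\longrightarrow SK_1(R'[G])^{\Delta/\Delta'} .
\]
For $n=0$ this map is the identity, which proves (2). For a $p$-group, Theorem \ref{th:sk}(ii) identifies it with the $p^n$-th power map of $SK_1(R[G])$, which proves (4). In all cases $K$ and $C$ are finite $p$-groups by Lemma \ref{le:wall}(ii).

Finally, consider the commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
1&\to&SK_1(R[G])&\to&K_1(R[G])&\to&\Det(R[G]^\times)&\to&1\\
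&&\big\downarrow&&\big\downarrow&&\big\downarrow&&\\
1&\to&SK_1(S[G])^\Delta&\to&K_1(S[G])^\Delta&\to&\Det(S[G]^\times)^\Delta.&&
\end{array}
\]
The right vertical map is bijective by Proposition \ref{prop:tame}. The snake lemma gives the sequence in (1), and tensoring it with $\mathbb{Q}$ gives the isomorphism.
\end{proof}

\begin{Rm}
In (1) the invariants may be taken before or after tensoring with $\mathbb{Q}$. Indeed, let $x\in K_1(S[G])$ be invariant up to torsion. For type 1 its orbit is finite, so a power of $x$ is invariant. For type 2 the group $\Delta$ is topologically finitely generated, so a power of $x$ is fixed by a dense subgroup. This suffices, because stabilizers are closed by Lemma \ref{le:wall}(i). For the same reason, the $\varphi$-invariants of $K_1(\breve W[G])$ are its Galois invariants, and \eqref{eq:intro} is the case $S=\breve W$, $R=\Zp$ of the theorem.
\end{Rm}

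\end{document}
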